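\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\hpsi}{\widehat{\psi}}

\begin{document}
\title[Frame wavelet sets]{Frame Wavelet Sets and the Band-Pass Problem of Bownik and Weber}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give two necessary and sufficient conditions for a wavelet system to be a frame, not necessarily tight. The first is an inequality between finite matrices. It applies to every band-limited function, hence to every bounded set, when the dilation is an integer matrix. On the line it shows that the optimal frame bounds of a finite union of rational intervals are computable algebraic numbers. The second is a scalar condition of Calder\'on type. It applies to all real dilations, for sets whose integer translates overlap only between two sides. With it we determine, for every dilation factor $a>1$, when $(-1,-b)\cup(b,1)$ is a frame wavelet set. For $a=2$ this happens exactly when $b\in(0,1/6]\cup[1/3,1/2]$, which answers a question of Bownik and Weber.
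\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{Intro}
A frame wavelet set is a set whose characteristic function is the Fourier transform of a frame wavelet. These are the simplest frame wavelets, and they are a standard supply of examples and counterexamples. Yet even for them it is hard to recognize a frame that is not tight. X.~Dai, Y.~Diao, Q.~Gu and D.~Han characterized the sets that give tight frames. For general frames they obtained some necessary conditions and some sufficient ones, and the problem of a characterization remained (\cite{DDG}, \cite{DDGH}; see also the survey \cite{DD}).

The difficulty already appears for two intervals. M.~Bownik and E.~Weber \cite{BW} studied the sets $(-1,-b)\cup(b,1)$ with dilation $2$. Such a set gives a frame for $0<b\leq1/8$ and for $1/3\leq b\leq1/2$. It does not for $1/6<b<1/3$ or for $b>1/2$. Their question about the range $1/8<b\leq1/6$ is included in the list of open problems of M.~Bownik and Z.~Rzeszotnik \cite{BR}.

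We treat both problems by means of auxiliary functions whose existence is equivalent to the frame property. Section \ref{Sum} collects what we need about the frame sum. In section \ref{Storage} we introduce the storage function, whose values are Hermitian matrices of bounded size. For integer dilations it characterizes all band-limited frame wavelets together with their bounds (theorem \ref{thS}), and in particular all bounded frame wavelet sets (corollary \ref{corS}). For a rational step function the condition involves only finitely many matrices, so the frame property can be decided by an algorithm (theorem \ref{thStep} and corollary \ref{corStep}).

Section \ref{Flow} deals with the flow function, which is scalar and periodic. It characterizes the frame wavelet sets among the two-sided sets, a class that contains every measurable subset of $(-1,1)$. Here the dilation may be any real expansive matrix and the set may be unbounded (theorem \ref{thF}). For sets that are not two-sided, we do not treat the case of an unbounded set or of a non-integer dilation.

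In section \ref{Band} we apply the flow function to the band-pass sets $\{b<|\xi|<c\}$ for which $(2b,2c)$ contains at most one integer. Apart from the obvious requirement $c\geq ab$, the frame property fails exactly on two explicit rectangles in the $(b,c)$-plane (theorem \ref{thB}). For $c=1$ the answer changes when $a$ passes the golden ratio and again when it passes $2$ (corollary \ref{corB}). In the dyadic case every $b$ in the range left open in \cite{BW} gives a frame, with lower bound $1/18$ (corollary \ref{corBW}).

We end the introduction with notation. The Fourier transform is
$$\widehat f(\xi)=\int_{\R^n}f(x)e^{-2\pi i x\cdot\xi}\,dx.$$
Throughout, $A$ is a real $n\times n$ matrix all of whose eigenvalues have modulus greater than $1$, $B$ is its transpose and $\delta=|\det A|$. When $n=1$ we write $A=B=a>1$. A point $\theta$ of $\T^n=\R^n/\Z^n$ is regarded as a coset, that is, as a subset of $\R^n$.

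\begin{definition}
For $\psi\in L^2(\R^n)$ put $\psi_{j,k}(x)=\delta^{j/2}\psi(A^jx-k)$, $(j\in\Z,\ k\in\Z^n)$. We call $\psi$ a frame wavelet with bounds $0<\alpha\leq\beta<\infty$ if
\begin{equation}\label{frame}
\alpha\|f\|^2\leq\sum_{j,k}|\langle f,\psi_{j,k}\rangle|^2\leq\beta\|f\|^2,\quad(f\in L^2(\R^n)).
\end{equation}
A set $E$ of finite measure is a frame wavelet set if $\hpsi=\chi_E$ defines a frame wavelet. The Calder\'on sum of $\psi$ is
$$\Delta(\xi)=\sum_{j\in\Z}|\hpsi(B^j\xi)|^2.$$
\end{definition}

\section{The frame sum}\label{Sum}
Let $F=\widehat f$ and denote the sum in (\ref{frame}) by $Q(F)$. Put $F_j(\xi)=\delta^{j/2}F(B^j\xi)$. For fixed $j$, the numbers $\langle f,\psi_{j,k}\rangle$ are the Fourier coefficients of the periodization of $F_j\overline{\hpsi}$. Hence
\begin{equation}\label{Q}
Q(F)=\sum_{j\in\Z}Q_0(F_j),\qquad
Q_0(G)=\int_{\T^n}\Big|\sum_{\xi\in\theta}G(\xi)\overline{\hpsi(\xi)}\Big|^2d\theta.
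\end{equation}

From here to the end of section \ref{Step}, $A$ has integer entries and $\psi$ is band-limited. We fix a bounded open neighborhood $\Omega$ of $0$ with $B^{-1}\Omega\subset\Omega$, and a Borel representative of $\hpsi$ that vanishes outside $\Omega$. One can take $\Omega=\bigcup_{j\geq0}B^{-j}U$ for a large ball $U$ centered at $0$. Put
$$\Omega'=B^{-1}\Omega,\qquad D=\Omega\setminus\Omega',\qquad\Gamma=\bigcup_{j\in\Z}B^j\Z^n.$$
The sets $B^jD$, $j\in\Z$, partition $\R^n\setminus\{0\}$. The lattices $B^j\Z^n$ are nested, so $\Gamma$ is a countable group.

The frame sum has a discrete counterpart. For a finitely supported function $u:\R^n\to\C$, let $\|u\|$ be its $l^2$ norm and put
$$q(u)=\sum_{j\in\Z}q_0(u\circ B^j),\qquad
q_0(u)=\sum_{\theta\in\T^n}\Big|\sum_{\xi\in\theta}u(\xi)\overline{\hpsi(\xi)}\Big|^2.$$
If $e_\xi$ is the characteristic function of the point $\xi$, then $q(e_\xi)=\Delta(\xi)$.

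The next lemma is a version of the fiberization of A.~Ron and Z.~Shen \cite{RS}. For band-limited functions it has a short proof.

\begin{lemma}\label{fiber}
Suppose (\ref{frame}) holds with $0\leq\alpha\leq\beta<\infty$. Then there is a null set $\mathcal N$, invariant under $B^{\pm1}$ and under translation by $\Gamma$, such that
$$\alpha\|u\|^2\leq q(u)\leq\beta\|u\|^2$$
for every $\xi\notin\mathcal N$ and every $u$ with finite support in $\xi+\Gamma$. In particular $\Delta\leq\beta$ a.e.
\end{lemma}

\begin{proof}
Fix $u$ with finite support $P\subset\Gamma$, and write $u_\xi=u(\cdot-\xi)$. Let $\xi_0\notin-P$. Choose a ball $U_0$ around $\xi_0$ such that $U_0+P$ is bounded away from $0$. Then choose $j_0$ such that $P\subset B^{j_0}\Z^n$ and $B^{-j}(U_0+P)$ misses $\Omega$ for all $j<j_0$. Finally shrink $U_0$ so that no two of its points are congruent modulo $B^{j_0}\Z^n$.

For a measurable $U\subset U_0$ let $F=\sum_{\gamma\in P}u(\gamma)\chi_{U+\gamma}$, so that $\|F\|^2=|U|\,\|u\|^2$. A change of variables gives
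$$Q_0(F_j)=\int_{\R^n/B^j\Z^n}\Big|\sum_{\eta\in\zeta}F(\eta)\overline{\hpsi(B^{-j}\eta)}\Big|^2d\zeta,$$
where $d\zeta$ is Lebesgue measure on a fundamental domain. If $j\geq j_0$, two points $\xi+\gamma$ and $\xi'+\gamma'$ of $U+P$ can be congruent modulo $B^j\Z^n$ only when $\xi=\xi'$. Therefore
$$Q_0(F_j)=\int_Uq_0(u_\xi\circ B^j)\,d\xi.$$
For $j<j_0$ both sides vanish. Thus $Q(F)=\int_Uq(u_\xi)\,d\xi$. Since $U$ and $\xi_0$ are arbitrary, $\alpha\|u\|^2\leq q(u_\xi)\leq\beta\|u\|^2$ for a.e. $\xi$.

Take the union of the exceptional sets for the countably many $u$ with values in $\mathbb Q+i\mathbb Q$. Let $\mathcal N$ be its orbit under the maps $\xi\mapsto B^j\xi+\gamma$, $(j\in\Z,\ \gamma\in\Gamma)$. For $\xi\notin\mathcal N$, $q$ is finite on each $e_{\xi+\gamma}$. It is therefore a continuous quadratic form on the functions supported in any given finite subset of $\xi+\Gamma$, and the inequalities extend to all complex values.
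\end{proof}

\begin{proposition}\label{bessel}
The upper inequality in (\ref{frame}) holds for some $\beta<\infty$ if and only if $\Delta$ is essentially bounded.
\end{proposition}

\begin{proof}
One direction is lemma \ref{fiber} with $\alpha=0$. For the other, let $L$ be the largest number of points of $\Omega$ in one coset. By (\ref{Q}) and the Cauchy--Schwarz inequality, $Q(F)\leq L\int\Delta|F|^2$.
\end{proof}

\section{The storage function}\label{Storage}
The form $q$ couples infinitely many frequencies and all scales. We now replace it by a condition that involves finitely many frequencies and two consecutive scales.

For $\theta\in\T^n$ consider the finite sets
$$X(\theta)=\theta\cap\Omega,\qquad X'(\theta)=\theta\cap\Omega'.$$
The set $B^{-1}\theta$ is the disjoint union of $\delta$ cosets $\theta'$. We call them the children of $\theta$ and write $\theta'\prec\theta$. Then $B^{-1}X(\theta)$ is the disjoint union of the sets $X'(\theta')$. So for $u\in\C^{X(\theta)}$, the function $u\circ B$ is defined on $X'(\theta')$ for each child $\theta'$. When a form on $\C^{Y}$ is applied to a function defined on a larger set, restriction to $Y$ is understood.

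For $\lambda\in\R$ and $\sigma\in\{1,-1\}$ put
$$\ell_\theta(u)=\sigma\Big(\Big|\sum_{\xi\in X(\theta)}u(\xi)\overline{\hpsi(\xi)}\Big|^2-\lambda\sum_{\xi\in\theta\cap D}|u(\xi)|^2\Big),\quad(u\in\C^{X(\theta)}).$$

\begin{definition}\label{defS}
A storage function for $(\lambda,\sigma)$ is a family of Hermitian forms $H_\theta$ on $\C^{X'(\theta)}$, with bounded measurable matrix entries, which has the following two properties. For a.e. $\theta$,
\begin{equation}\label{S1}
H_\theta(u)\leq\ell_\theta(u)+\sum_{\theta'\prec\theta}H_{\theta'}(u\circ B),\quad(u\in\C^{X(\theta)}).
\end{equation}
The diagonal entries $h(\xi)=H_{\xi+\Z^n}(e_\xi)$, $\xi\in\Omega'$, satisfy
\begin{equation}\label{S2}
\limsup_{j\to\infty}h(B^{-j}\xi)\leq0,\quad\mbox{for a.e. }\xi\in\R^n.
\end{equation}
\end{definition}

\begin{proposition}\label{suff}
{\bf [Telescoping]}
If there is a storage function for $(\lambda,\sigma)$, then $\sigma(Q(F)-\lambda\|F\|^2)\geq0$ for every bounded measurable $F$ with compact support in $\R^n\setminus\{0\}$.
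\end{proposition}

\begin{proof}
Put $\mathcal H(G)=\int_{\T^n}H_\theta(G)\,d\theta$. We apply (\ref{S1}) to $u=F_j$ and integrate over $\theta$. For every integrable $\varphi$ on $\T^n$,
$$\int_{\T^n}\sum_{\theta'\prec\theta}\varphi(\theta')\,d\theta=\delta\int_{\T^n}\varphi(\theta)\,d\theta,$$
and $F_j\circ B=\delta^{-1/2}F_{j+1}$. So
$$\mathcal H(F_j)-\mathcal H(F_{j+1})\leq\sigma\Big(Q_0(F_j)-\lambda\int_{B^jD}|F|^2\Big),$$
and all terms are finite. For $j$ sufficiently negative, $F_j$ vanishes on $\Omega$ and all terms are zero. Summing, we obtain
$$-\mathcal H(F_J)\leq\sigma\sum_{j<J}\Big(Q_0(F_j)-\lambda\int_{B^jD}|F|^2\Big).$$
For large $J$, the support of $F_J$ lies in $\Omega'$ and meets each coset at most once. Then $\mathcal H(F_J)=\int h(B^{-J}\xi)|F(\xi)|^2d\xi$. As $h$ is bounded, (\ref{S2}) and Fatou's lemma give $\limsup_J\mathcal H(F_J)\leq0$. Now let $J\to\infty$.
\end{proof}

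For the converse we write down a storage function. If $u$ has finite support in the coset $\theta$, put
\begin{equation}\label{V}
V_\theta(u)=\sigma\Big(\sum_{j\geq0}q_0(u\circ B^j)-\lambda\sum_{\xi\in\theta\setminus\Omega'}|u(\xi)|^2\Big).
\end{equation}

\begin{proposition}\label{nec}
{\bf [Existence]}
Suppose (\ref{frame}) holds with $0\leq\alpha\leq\beta<\infty$, and let $(\lambda,\sigma)$ be $(\alpha,1)$ or $(\beta,-1)$. Then the formula
\begin{equation}\label{H}
H_\theta(w)=\inf\{V_\theta(u)\,:\,u\mbox{ has finite support in }\theta,\ u=w\mbox{ on }X'(\theta)\}
\end{equation}
defines a storage function for $(\lambda,\sigma)$.
\end{proposition}

\begin{proof}
We consider only cosets outside the set $\mathcal N$ of lemma \ref{fiber}; their children are also outside $\mathcal N$. We extend $w\in\C^{X'(\theta)}$ by zero.

First we bound $H_\theta$. Let $u$ be as in (\ref{H}). For $j<0$, $q_0(u\circ B^j)$ involves only the values of $u$ on $B^j\Omega\subset\Omega'$. Lemma \ref{fiber} therefore gives
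$$0\leq\sigma\big(q(u)-\lambda\|u\|^2\big)=V_\theta(u)+\sigma\Big(\sum_{j<0}q_0(w\circ B^j)-\lambda\|w\|^2\Big).$$
Each of the two terms in the last bracket lies between $0$ and $\beta\|w\|^2$. Hence $V_\theta(u)\geq-\beta\|w\|^2$. Also $V_\theta(w)\leq q(w)\leq\beta\|w\|^2$. Thus
$$|H_\theta(w)|\leq\beta\|w\|^2.$$

If $u$ is restricted to a fixed finite support containing $X'(\theta)$, the infimum in (\ref{H}) is finite for every $w$. It is then a Hermitian form in $w$, the generalized Schur complement. As the support increases to $\theta$, these forms decrease to $H_\theta$, so $H_\theta$ is a Hermitian form.

To check measurability, write $\theta=t+\Z^n$ with $t\in[0,1)^n$ and index the points of $\theta$ by $\Z^n$. The cube splits into finitely many measurable pieces on which the index set of $X'(\theta)$ is constant. On each piece, for fixed $w$, we may restrict the free values of $u$ to $\mathbb Q+i\mathbb Q$. Then (\ref{H}) is a countable infimum of measurable functions of $t$. The matrix entries are recovered by polarization.

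Next we prove (\ref{S1}). For $j\geq1$, the sets $B^{1-j}\theta'$, $\theta'\prec\theta$, are pairwise disjoint and each is a union of cosets of $\Z^n$. Also $B$ maps the union of the sets $\theta'\setminus\Omega'$ onto $\theta\setminus\Omega$. Separating the term $j=0$ and the points of $D$ in (\ref{V}), we get
\begin{equation}\label{rec}
V_\theta(\tilde u)=\ell_\theta(\tilde u)+\sum_{\theta'\prec\theta}V_{\theta'}\big((\tilde u\circ B)|_{\theta'}\big)
\end{equation}
for every $\tilde u$ with finite support in $\theta$. Let $u\in\C^{X(\theta)}$. For each child $\theta'$, choose any finitely supported $u_{\theta'}$ on $\theta'$ that equals $u\circ B$ on $X'(\theta')$. The formula $\tilde u(B\xi)=u_{\theta'}(\xi)$, $\xi\in\theta'$, defines an extension of $u$ to $\theta$. By (\ref{H}) and (\ref{rec}),
$$H_\theta(u)\leq V_\theta(\tilde u)=\ell_\theta(u)+\sum_{\theta'\prec\theta}V_{\theta'}(u_{\theta'}).$$
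The $u_{\theta'}$ can be chosen independently of each other. Taking the infimum over each of them gives (\ref{S1}).

Finally, taking $u=w$ in (\ref{H}) we have, for large $J$,
$$h(B^{-J}\xi)\leq\sum_{j\geq J}|\hpsi(B^{-j}\xi)|^2.$$
This is a tail of the convergent series $\Delta(\xi)$, so (\ref{S2}) holds.
\end{proof}

\begin{theorem}\label{thS}
Let $A$ be an integer dilation, $\psi\in L^2(\R^n)$ a band-limited function and $0<\alpha\leq\beta<\infty$. The following are equivalent:
\begin{enumerate}
\item $\psi$ is a frame wavelet with bounds $\alpha$ and $\beta$;
\item there are storage functions for $(\alpha,1)$ and for $(\beta,-1)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Proposition \ref{nec} shows that (1) implies (2). If (2) holds, proposition \ref{suff} gives (\ref{frame}) on a dense subspace. The upper inequality extends to $L^2(\R^n)$ by Fatou's lemma. Then $Q$ is continuous, so the lower inequality extends too.
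\end{proof}

Together with proposition \ref{bessel}, the same argument gives the characterization of bounded frame wavelet sets.

\begin{corollary}\label{corS}
Let $A$ be an integer dilation, $E\subset\R^n$ a bounded measurable set and $\hpsi=\chi_E$. Then $E$ is a frame wavelet set if and only if $\Delta$ is essentially bounded and there is a storage function for $(\alpha,1)$ for some $\alpha>0$.
\end{corollary}

\begin{remark}
Ron and Shen \cite{RS} characterize affine frames through the spectra of infinite dual Gramian matrices. The point of theorem \ref{thS} is that finite matrices suffice, with no loss in the bounds. The name ``storage function'' and its construction as an optimal cost come from J.~C.~Willems' theory of dissipative systems \cite{W}; here time is replaced by the tree of cosets. A finite-dimensional analogue is the decomposition of positive matrices with a chordal sparsity pattern \cite{AHMR}. Telescoping over scales is also the mechanism of the extension principles for tight frames (\cite{RS}, \cite{DHRS}).
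\end{remark}

\section{Step functions}\label{Step}
Let $n=1$, let $a\geq2$ and $r\geq1$ be integers, and suppose that $\hpsi$ has compact support and is constant on each interval $I_i=(i/r,(i+1)/r)$, $i\in\Z$. If $\hpsi$ is nonzero on $I_0$ or $I_{-1}$, then $\Delta=\infty$ on a half-line and $\psi$ is not a frame wavelet. We therefore assume that $\hpsi$ vanishes on both. Then $\Delta$ is bounded, and by proposition \ref{bessel} the optimal constants
$$\alpha_0=\inf_{\|F\|=1}Q(F),\qquad\beta_0=\sup_{\|F\|=1}Q(F)$$
are finite.

Take $\Omega=(-aR,aR)$, with $R$ a sufficiently large integer. Index the coordinates of $\C^{2aR}$ by $-aR\leq k<aR$ and those of $\C^{2R}$ by $-R\leq k<R$. For $0\leq d<a$ define $\Pi,\Pi_d:\C^{2aR}\to\C^{2R}$ by
$$(\Pi u)(k)=u(k),\qquad(\Pi_du)(k)=u(d+ak).$$
For $0\leq i<r$ let $v_i\in\C^{2aR}$ be the vector $v_i(k)=\hpsi(t+k)$, $t\in I_i$, and put $i_d=\lfloor(i+dr)/a\rfloor$. Consider the system
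\begin{equation}\label{LMI}
\begin{gathered}
\Pi^*H_i\Pi\leq\sigma\big(v_iv_i^*-\lambda(I-\Pi^*\Pi)\big)+\sum_{d=0}^{a-1}\Pi_d^*H_{i_d}\Pi_d,\quad(0\leq i<r),\\
H_0(0,0)\leq0,\qquad H_{r-1}(-1,-1)\leq0,
\end{gathered}
\end{equation}
in the unknown Hermitian $2R\times2R$ matrices $H_0,\dots,H_{r-1}$.

\begin{theorem}\label{thStep}
The number $\alpha_0$ is the largest $\lambda$ for which (\ref{LMI}) is solvable with $\sigma=1$. The number $\beta_0$ is the smallest $\lambda$ for which it is solvable with $\sigma=-1$.
\end{theorem}

\begin{proof}
Let $\theta=t+\Z$ with $t\in I_i$, $0\leq i<r$. Then $X(\theta)$ consists of the points $t+k$ with $-aR\leq k<aR$, and $X'(\theta)$ of those with $-R\leq k<R$. The children of $\theta$ are the cosets of the points $t_d=(t+d)/a\in I_{i_d}$, and $a(t_d+k)=t+d+ak$.

Hence, for a family $H_\theta$ with constant matrix $H_i$ on each $I_i$, the first line of (\ref{LMI}) is (\ref{S1}). The second line is (\ref{S2}): a small positive point has $t\in I_0$ and $k=0$, and a small negative point has $t\in I_{r-1}$ and $k=-1$. By proposition \ref{suff}, solvability implies $\lambda\leq\alpha_0$ when $\sigma=1$, and $\lambda\geq\beta_0$ when $\sigma=-1$.

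It remains to see that the storage functions (\ref{H}) for $(\alpha_0,1)$ and $(\beta_0,-1)$ are constant on each $I_i$. For $j\geq0$ and $t\in I_i$, the number $ra^{-j}(t+k)$ is not an integer, because $rt$ is not. So $\hpsi(a^{-j}(t+k))$ does not depend on $t\in I_i$. Whether $a^{-j}(t+k)$ and $a^{-j}(t+k')$ lie in the same coset does not depend on $t$ either. Thus $V_\theta$, written in the coordinates $k$, is the same form for all $t\in I_i$, and so is $H_\theta$.
\end{proof}

\begin{corollary}\label{corStep}
If the values of $\hpsi$ are algebraic, then $\alpha_0$ and $\beta_0$ are algebraic numbers and can be computed exactly. In particular, there is an algorithm that decides whether a finite union of bounded intervals with rational endpoints is a frame wavelet set for a given integer dilation.
\end{corollary}

\begin{proof}
By the criterion of principal minors, (\ref{LMI}) is a finite system of polynomial inequalities with real algebraic coefficients. Its variables are $\lambda$ and the real and imaginary parts of the entries of the $H_i$. By the Tarski--Seidenberg theorem \cite{T}, the set of $\lambda$ for which it is solvable is a finite union of points and intervals with algebraic endpoints, and this set can be computed. Apply theorem \ref{thStep}, and note that $\psi$ is a frame wavelet if and only if $\alpha_0>0$.
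\end{proof}

\section{The flow function}\label{Flow}
In this section $A$ is any real expansive matrix and $\hpsi=\chi_E$. The cosets need not form a tree any more. We use instead the fact that, for the following sets, $Q$ is a sum of squares of differences.

\begin{definition}
A measurable set $E\subset\R^n$ is two-sided if there is a measurable function $\varepsilon:\R^n\to\{1,-1\}$ such that $\varepsilon\circ B=\varepsilon$, and $\varepsilon(\xi)\neq\varepsilon(\xi')$ whenever $\xi,\xi'$ are distinct points of $E$ with $\xi-\xi'\in\Z^n$. Given such an $\varepsilon$, a flow function for $E$ is a bounded measurable $\Z^n$-periodic function $g:\R^n\to\R$ such that
\begin{equation}\label{flow}
\varepsilon(\xi)\sum_{j\in\Z}(g\chi_E)(B^j\xi)\geq1,\quad\mbox{for a.e. }\xi\in\R^n.
\end{equation}
\end{definition}

We use (\ref{flow}) only when $\Delta$ is essentially bounded, so that the sum has finitely many terms. A two-sided set has measure at most $2$. On the line, every measurable subset of $(-1,1)$ is two-sided, with $\varepsilon=\operatorname{sgn}$ (we discard the point $0$).

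\begin{theorem}\label{thF}
For a two-sided set $E$ the following are equivalent:
\begin{enumerate}
\item $E$ is a frame wavelet set;
\item $\Delta$ is essentially bounded and $E$ has a flow function $g$.
\end{enumerate}
In this case $1/(2\kappa)$ and $2\|\Delta\|_\infty$ are frame bounds, where
$$\kappa=\operatorname*{ess\,sup}_{\xi}\sum_{j\in\Z}(g^2\chi_E)(B^j\xi).$$
\end{theorem}

\begin{proof}
A coset $\theta$ contains at most one point $\xi_+(\theta)\in E$ with $\varepsilon=1$, and at most one point $\xi_-(\theta)\in E$ with $\varepsilon=-1$. Let $\mathcal M=\Z\times\T^n$, with the measure $\mu$ equal to $\delta^jd\theta$ on $\{j\}\times\T^n$. For a function $F$ on $\R^n$ put
$$F^\pm(j,\theta)=F(B^j\xi_\pm(\theta)),\qquad\nabla F=F^+-F^-,$$
where $F^\pm(j,\theta)=0$ if the point $\xi_\pm(\theta)$ does not exist. By (\ref{Q}),
$$Q(\varepsilon F)=\|\nabla F\|^2_{L^2(\mu)}.$$
Multiplication by $\varepsilon$ is unitary, so (\ref{frame}) is equivalent to $\alpha\|F\|^2\leq\|\nabla F\|_{L^2(\mu)}^2\leq\beta\|F\|^2$. The substitution $\eta=B^j\xi_\pm(\theta)$ gives
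\begin{equation}\label{adj}
\int_{\mathcal M}\varphi F^\pm\,d\mu=\int_{\{\varepsilon=\pm1\}}F(\eta)\sum_{j\in\Z}\varphi(j,B^{-j}\eta)\chi_E(B^{-j}\eta)\,d\eta.
\end{equation}
This holds for nonnegative $\varphi$ and $F$. If $\Delta$ is bounded, it also holds for bounded $\varphi$ and integrable $F$. In particular
\begin{equation}\label{deg}
\int_{\mathcal M}\big(|F^+|^2+|F^-|^2\big)\,d\mu=\int_{\R^n}\Delta|F|^2.
\end{equation}

Assume (2). The upper bound $2\|\Delta\|_\infty$ follows from (\ref{deg}). By (\ref{flow}), (\ref{adj}) and the Cauchy--Schwarz inequality,
\begin{align*}
\|F\|^2&\leq\int_{\mathcal M}g\,\big(|F^+|^2-|F^-|^2\big)\,d\mu
\leq\int_{\mathcal M}|\nabla F|\,|g|\big(|F^+|+|F^-|\big)\,d\mu\\
&\leq\|\nabla F\|_{L^2(\mu)}\Big(2\int_{\mathcal M}g^2\big(|F^+|^2+|F^-|^2\big)\,d\mu\Big)^{1/2}
\leq\sqrt{2\kappa}\,\|\nabla F\|_{L^2(\mu)}\|F\|.
\end{align*}
This is the lower bound $1/(2\kappa)$.

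Assume (1), with bounds $\alpha,\beta$. If $F$ is supported in one of the sets $\{\varepsilon=\pm1\}$, then $\|\nabla F\|_{L^2(\mu)}^2=\int\Delta|F|^2$ by (\ref{deg}). Hence $\Delta\leq\beta$ a.e., and $\nabla$ is bounded from $L^1(\R^n)$ to $L^1(\mu)$.

For a set $S$ of finite measure, $\nabla\chi_S$ takes only the values $0,\pm1$. So
$$\|\nabla\chi_S\|_{L^1(\mu)}=\|\nabla\chi_S\|^2_{L^2(\mu)}\geq\alpha|S|.$$
For real $F\in L^1(\R^n)$ we have, pointwise on $\mathcal M$,
$$|\nabla F|\geq\big|\nabla|F|\big|=\int_0^\infty|\nabla\chi_{\{|F|>t\}}|\,dt.$$
Therefore $\|\nabla F\|_{L^1(\mu)}\geq\alpha\|F\|_1$, and the functional $\nabla F\mapsto\int F$ is well defined with norm at most $1/\alpha$. By the Hahn--Banach theorem, the set
$$\mathcal K=\Big\{\varphi\in L^\infty(\mu;\R)\,:\,\|\varphi\|_\infty\leq\frac1\alpha,\ \int_{\mathcal M}\varphi\nabla F\,d\mu=\int F\mbox{ for all }F\in L^1\Big\}$$
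is not empty. It is convex and weak-$*$ compact. By (\ref{adj}), the integral condition means that
\begin{equation}\label{div}
\varepsilon(\eta)\sum_{j\in\Z}\varphi(j,B^{-j}\eta)\chi_E(B^{-j}\eta)=1,\quad\mbox{for a.e. }\eta.
\end{equation}

It remains to remove the dependence on $j$. Replacing $\eta$ by $B\eta$ in (\ref{div}), we see that $\mathcal K$ is invariant under the shift $(W\varphi)(j,\theta)=\varphi(j+1,\theta)$. This shift is weak-$*$ continuous, being the adjoint of a bounded operator on $L^1(\mu)$. So for $\varphi\in\mathcal K$, any weak-$*$ cluster point of the averages $\frac1L\sum_{l=0}^{L-1}W^l\varphi$ belongs to $\mathcal K$ and is fixed by $W$. It is a function $g$ of $\theta$ alone, and (\ref{div}) shows that $g$ is a flow function.
\end{proof}

\begin{remark}
For graphs of bounded degree, the equivalence of a spectral gap with an isoperimetric inequality is the discrete Cheeger inequality (see J.~Dodziuk \cite{Do}). The equivalence with the existence of a bounded flow of positive divergence is due to J.~Block and S.~Weinberger \cite{BlW}. The proof above is a measurable version of these arguments. The averaging over scales is what reduces the flow to a single periodic function.
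\end{remark}

\section{Band-pass wavelets}\label{Band}
Let $n=1$, let $a>1$ be real, and for $0<b<c$ put
$$E_{b,c}=(-c,-b)\cup(b,c).$$
The Calder\'on sum of this set is bounded. It is positive a.e. if and only if $c\geq ab$. This condition is necessary for a frame, since $Q(F)=0$ when $F$ is supported in $\{\Delta=0\}$.

Suppose the interval $(2b,2c)$ contains at most one integer, as it always does when $c\leq1$. Then $c-b\leq1$, so $E_{b,c}$ is two-sided with $\varepsilon=\operatorname{sgn}$. The difference between a positive and a negative point of $E_{b,c}$ lies in $(2b,2c)$. If this interval contains no integer, then $Q(F)=\int\Delta|F|^2$, and the condition $c\geq ab$ is also sufficient; this is the painless case of \cite{DGM}. The next theorem settles the other case.

\begin{theorem}\label{thB}
Suppose $m$ is the only integer in $(2b,2c)$, and let $p=m/(a+1)$. Then $E_{b,c}$ is a frame wavelet set if and only if $c\geq ab$ and neither of the following holds:
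\begin{equation}\label{R1}
\frac{m}{2a}<b\quad\mbox{and}\quad c<\frac{am}{2};
\end{equation}
\begin{equation}\label{R2}
\frac pa<b<p\quad\mbox{and}\quad ap<c<a^2p.
\end{equation}
\end{theorem}

We first prove two lemmas, under the hypothesis of the theorem and with $c\geq ab$. The first turns the absence of a flow function into a pair of functional equations. The second solves them.

\begin{lemma}\label{lemN}
If $E_{b,c}$ has no flow function, then there are a number $M$ and a nondecreasing function $N:\R\to[0,M]$ such that
\begin{align}
&N=0\mbox{ on }(-\infty,b],\qquad N=M\mbox{ on }[c,\infty),\label{N0}\\
&N(av)=N(v)+1,\quad(b\leq v\leq c/a),\label{N1}\\
&N(v)+N(m-v)=M,\quad(v\in\R).\label{N2}
\end{align}
\end{lemma}

\begin{proof}
Let $J=\{u\in(b,c):m-u\in(b,c)\}$. The only pairs of congruent points in $E_{b,c}$ are $u$ and $u-m$, with $u\in J$. Let $\mathcal G$ be the space of bounded measurable real functions $\gamma$ that vanish outside $(b,c)$ and satisfy $\gamma(m-u)=-\gamma(u)$ on $J$. The odd extension of $\gamma\in\mathcal G$ to $E_{b,c}$ takes equal values at congruent points, so it is the restriction of a bounded periodic function. That function is a flow function as soon as
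$$P\gamma(u):=\sum_{j\in\Z}\gamma(a^ju)\geq1,\quad\mbox{for a.e. }u>0.$$

Let $\mathcal L$ be the Banach space of real functions $\varphi\in L^\infty(0,\infty)$ with $\varphi(au)=\varphi(u)$ a.e. By hypothesis, the subspace $P\mathcal G$ of $\mathcal L$ misses the open convex cone $\{\operatorname*{ess\,inf}\varphi>0\}$. The Hahn--Banach theorem gives a positive linear functional $\Lambda$ on $\mathcal L$ that vanishes on $P\mathcal G$ and has $\Lambda(1)=1$. For measurable $S\subset\R$ put
$$\nu(S)=\Lambda(P\chi_{S\cap(b,c)}).$$
This set function is nonnegative and finitely additive, and it vanishes on null sets. Define $N(v)=\nu((-\infty,v))$ and $M=\nu(\R)$.

Then (\ref{N0}) is clear, and (\ref{N1}) holds because $P\chi_{[v,av)}=1$. The characteristic function of $(b,c)\setminus J$ belongs to $\mathcal G$, so $\nu(S)=\nu(S\cap J)$ for every $S$. The function $\chi_{J\cap(-\infty,v)}-\chi_{J\cap(m-v,\infty)}$ also belongs to $\mathcal G$. Hence $N(v)=\nu((m-v,\infty))=M-N(m-v)$.
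\end{proof}

\begin{lemma}\label{lemR}
If a nondecreasing function $N$ satisfies (\ref{N0})--(\ref{N2}), then (\ref{R1}) or (\ref{R2}) holds.
\end{lemma}

\begin{proof}
Suppose (\ref{R1}) fails. We have $b<m/2<c$, and $N(m/2)=M/2$ by (\ref{N2}). If $b\leq m/(2a)$, then (\ref{N1}) at $v=m/(2a)$ gives $M/2\geq1$. If $c\geq am/2$, then (\ref{N1}) at $v=m/2$ gives $M\geq M/2+1$. In both cases $M\geq2$.

Call $s\in(0,M)$ regular if there is a point $x(s)$ such that $N(v)<s$ for $v<x(s)$ and $N(v)>s$ for $v>x(s)$. This point is unique and lies in $[b,c]$. A value $s$ fails to be regular only if $N=s$ on a nondegenerate interval, so all but countably many $s$ are regular. If $s$ is regular, then by (\ref{N2}) so is $M-s$, and
\begin{equation}\label{x1}
x(M-s)=m-x(s).
\end{equation}

Let $s\in(0,M-1)$ be regular. Since $N(c/a)=M-1>s$, we have $b\leq x(s)\leq c/a$. We claim that $s+1$ is regular and
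\begin{equation}\label{x2}
x(s+1)=ax(s).
\end{equation}
For $ab\leq v\leq c$ we have $N(v)=N(v/a)+1$. This is less than $s+1$ if $v<ax(s)$, and greater than $s+1$ if $v>ax(s)$. For $v<ab$ we have $N(v)\leq N(ab)=1<s+1$, and for $v>c$ we have $N(v)=M>s+1$. The claim follows.

For the same $s$, the value $M-1-s$ is regular and lies in $(0,M-1)$. Using each of (\ref{x1}) and (\ref{x2}) twice,
$$m-x(s)=x(M-s)=ax(M-1-s)=a\big(m-x(s+1)\big)=am-a^2x(s).$$
So $x(s)=p$ for every regular $s\in(0,M-1)$, and in particular $b\leq p\leq c/a$. If $M>2$, we could apply this to both $s$ and $s+1$ for a regular $s<M-2$, contradicting (\ref{x2}). Thus $M=2$.

Since $m-p=ap$, equations (\ref{N1}) and (\ref{N2}) at $v=p$ now give
$$N(p)=\tfrac12,\qquad N(ap)=\tfrac32.$$
By (\ref{N0}), $b<p$ and $ap<c$. If $b\leq p/a$, then $N(p)=N(p/a)+1\geq1$, which is false. If $c\geq a^2p$, then $N(a^2p)=5/2>M$, which is false too. So (\ref{R2}) holds.
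\end{proof}

\begin{proof}[Proof of theorem \ref{thB}]
Let $c\geq ab$. If neither (\ref{R1}) nor (\ref{R2}) holds, the two lemmas show that there is a flow function. By theorem \ref{thF}, $E_{b,c}$ is a frame wavelet set.

Conversely, let $E_{b,c}$ be a frame wavelet set and $g$ a flow function. The set is symmetric, so $(g(\xi)-g(-\xi))/2$ is also a flow function. We may therefore assume that $g$ is odd, and then $g(m-u)=-g(u)$.

Suppose (\ref{R1}) holds. For $u$ near $m/2$, the only point $a^ju$ in $(b,c)$ is $u$ itself. Then (\ref{flow}) gives both $g(u)\geq1$ and $g(m-u)\geq1$ for a.e. such $u$, which is impossible.

Suppose (\ref{R2}) holds. For $u$ in a small interval $U$ centered at $p$, the only points $a^ju$ in $(b,c)$ are $u$ and $au$. So $g(u)+g(au)\geq1$ a.e. on $U$. The affine contraction $\tau(u)=(m-u)/a$ fixes $p$ and maps $U$ into itself. The last inequality at the point $\tau(u)$ reads
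$$g(\tau(u))\geq1-g(m-u)=1+g(u).$$
Iterating, $g(\tau^k(u))\geq k+g(u)$ for all $k$ and a.e. $u\in U$. This contradicts the boundedness of $g$.
\end{proof}

\begin{corollary}\label{corB}
Let $a>1$ and $0<b<1$. The set $(-1,-b)\cup(b,1)$ is a frame wavelet set for the dilation $a$ if and only if
$$b\in\begin{cases}
\big(0,\frac1a\big],&\mbox{when }1<a\leq\frac{1+\sqrt5}2,\\[4pt]
\big(0,\frac1{a(a+1)}\big]\cup\big[\frac1{a+1},\frac1a\big],&\mbox{when }\frac{1+\sqrt5}2<a\leq2,\\[4pt]
\big(0,\frac1{a(a+1)}\big],&\mbox{when }a>2.
\end{cases}$$
\end{corollary}

\begin{proof}
The condition $c\geq ab$ becomes $b\leq1/a$. If $b\geq1/2$, then $(2b,2)$ contains no integer and there is no other condition. If $b<1/2$, apply theorem \ref{thB} with $m=1$. Condition (\ref{R1}) says that $a>2$ and $b>\frac1{2a}$. Condition (\ref{R2}) says that $a^2>a+1$ and $\frac1{a(a+1)}<b<\frac1{a+1}$. For $a>2$ the two excluded ranges merge, because $\frac1{a(a+1)}<\frac1{2a}<\frac1{a+1}$.
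\end{proof}

The case $a=2$ answers the question of Bownik and Weber. Here a flow function can also be written down.

\begin{corollary}\label{corBW}
The set $(-1,-b)\cup(b,1)$ is a dyadic frame wavelet set if and only if $b\in(0,1/6]\cup[1/3,1/2]$. For all $0<b\leq1/6$, the number $1/18$ is a lower frame bound.
\end{corollary}

\begin{proof}
Only the bound remains to be proved. Let $g$ be the odd $1$-periodic function equal to $0$ on $(0,\frac16)$, to $2$ on $(\frac16,\frac13)$ and to $1$ on $(\frac13,\frac12)$. For $b\leq1/6$ we have $g\chi_{E_{b,1}}=g\chi_{(-1,1)}$ a.e. By symmetry and dilation invariance, it is enough to check (\ref{flow}) for $\xi\in(\frac12,1)$. Only the points $\xi$, $\xi/2$, $\xi/4$ contribute, and
$$\big(g(\xi),g(\xi/2),g(\xi/4)\big)=\begin{cases}
(-1,2,0),&\xi\in(\frac12,\frac23),\\
(-2,1,2),&\xi\in(\frac23,\frac56),\\
(0,1,2),&\xi\in(\frac56,1).
\end{cases}$$
The sums are $1,1,3$, so $g$ is a flow function. The sums of squares are $5,9,5$, so $\kappa=9$. Theorem \ref{thF} gives the lower bound $1/18$.
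\end{proof}

\end{document}
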